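\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\renewcommand{\paragraph}[1]{%
  \par\addvspace{0.6\baselineskip}\noindent\textbf{#1}\enspace\ignorespaces}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\enspace\ignorespaces}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\Dt}{\mathrm D_t}
\newcommand{\pa}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
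\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sW}{\mathsf W}
\newcommand{\eps}{\varepsilon}

\title[Sharp stability conditions for the NSF system]
{Sharp conditions for global stability of the three-dimensional
compressible Navier--Stokes--Fourier system with horizontal shear viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a constant equilibrium of the three-dimensional
compressible Navier--Stokes--Fourier system with horizontal shear viscosity
is stable in Sobolev spaces. Let $\mu\ge0$ be the shear viscosity,
$\nu\ge0$ the coefficient of the divergence term, and
$\kappa_h\ge\kappa_3\ge0$ the horizontal and vertical heat conductivities.
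For $s>0$, the equilibrium is stable in $H^s\cap L^\infty$ if and only if
$s>3/2$, $\mu>0$, $\kappa_h>0$ and $\nu+\kappa_3>0$. In this range every
small solution tends to zero in $H^s$, with no spatial localization of the
data. Feng, Hong, Wang and Wu proved stability for $s=2$, $\nu>0$ and full
heat conduction, and obtained convergence when two additional localization
norms are small. Outside the stable range we construct arbitrarily small
smooth data for which no bounded solution stays small in $H^s$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The model and its dissipation coefficients}

This paper identifies the dissipation and the regularity needed for the
stability of a heat-conducting gas at rest whose shear viscosity acts only
in the horizontal directions.

Write $x=(x_h,x_3)\in\R^2\times\R$ and $\Delta_h=\pa_1^2+\pa_2^2$. The
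density $\rho$, velocity $u$ and temperature $\theta$ satisfy
\begin{equation}\label{eq:original}
\left\{
\begin{aligned}
 &\rho_t+\Div(\rho u)=0,\\
 &\rho(u_t+u\cdot\nabla u)+\nabla(R\rho\theta)
   =\mu\Delta_hu+\nu\nabla\Div u,\\
 &c_v\rho(\theta_t+u\cdot\nabla\theta)+R\rho\theta\Div u
   =\mu|\nabla_hu|^2+\nu(\Div u)^2
     +\kappa_h\Delta_h\theta+\kappa_3\pa_3^2\theta,
\end{aligned}\right.
\end{equation}
with far-field state $(\bar\rho,0,\bar\theta)$. The constants
$\bar\rho,\bar\theta,R,c_v$ are positive, and $\mu,\nu,\kappa_h,\kappa_3$
are nonnegative. The system of \cite{FHWW} corresponds to
$\nu=\lambda+\mu$ and $\kappa_h=\kappa_3=\kappa$, with $\mu,\nu,\kappa>0$.

The linearized equations carry shear, entropy and sound waves. Our
stability condition is
\begin{equation}\label{eq:coeff}
 \mu>0,\qquad \kappa_h>0,\qquad \nu+\kappa_3>0 .
\end{equation}
The first two inequalities give horizontal diffusion to the shear and
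entropy waves. The third damps sound travelling in the vertical direction.

\subsection{Related work}

The closest result is due to Feng, Hong, Wang and Wu \cite{FHWW}. For
$\mu,\nu>0$ and $\kappa_h=\kappa_3>0$, their Theorem~1.1 gives global
solutions for perturbations that are small in $H^2$. Their Theorem~1.2
gives decay rates and convergence of the $H^2$ norm to zero, provided that
the perturbation is also small in $L^1$ and the velocity is small in
$L^2_{x_3}L^1_{x_h}$. The same authors treated the barotropic system in
$H^N$, $N\ge3$, in \cite{FHWWbar}. Gao, Peng, Wu and Yao \cite{GPWY}
studied the barotropic vanishing vertical viscosity limit in a half-space.
All three papers use a positive coefficient in the divergence term.

With full dissipation, global small solutions were constructed by
Matsumura and Nishida \cite{MN}, and in critical spaces by Danchin
\cite{Danchin}. Kawashima \cite{Kawashima} and Shizuta and Kawashima
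\cite{SK} developed the general theory of hyperbolic--parabolic systems.
Its algebraic condition fails for \eqref{eq:original}, since shear flows
depending only on $x_3$ are stationary. For incompressible fluids with
horizontal viscosity, see Chemin, Desjardins, Gallagher and Grenier
\cite{CDGG}, Paicu \cite{Paicu}, and Burq, Liu and Zhang \cite{BLZ}. Sharp
Sobolev thresholds for incompressible fluids with fractional horizontal
dissipation are studied by Feng, Wang and Wu \cite{FWW}.

Several of our tools come from earlier work. The logarithmic variables,
the use of $\pa_3u_3=\Div u-\Div_hu_h$, and the comparison with a thin
reference shear layer are taken from \cite{FHWW}. The compensating cross
terms follow \cite{Kawashima,MN}. Slowly growing frequency weights are used
as in Koch and Tzvetkov \cite{KT}; see also \cite{BLZ}. The relative energy
is a version of those in \cite{Dafermos,FN} and \cite[Appendix~C]{FHWW}.
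Norm inflation through a large deformation of the flow is an idea of
Bourgain and Li \cite{BL}; see also Luo \cite{Luo}.

\subsection{Variables and solution classes}

Put $c=(R\bar\theta)^{1/2}$. We divide $\rho,u,\theta$ by
$\bar\rho,c,\bar\theta$ and multiply $t$ by $c$. This reduces the problem
to $\bar\rho=\bar\theta=R=1$ and rescales the other coefficients by
positive factors, the same for $\kappa_h$ and $\kappa_3$. Set
\[
 q=\log\rho,\quad \tau=\log\theta,\quad p=q+\tau,\quad
 U=(q,u,\tau),\quad V=(u,\tau),\quad
 \alpha=1/c_v,\quad\gamma=1+\alpha .
\]
The dissipated derivatives are collected in
$\Gamma U=(\Gamma_1u,\Gamma_2\tau)$, where
\[
 \Gamma_1u=(\sqrt\mu\,\nabla_hu,\ \sqrt\nu\Div u),\qquad
 \Gamma_2\tau=(\sqrt{\kappa_h}\,\nabla_h\tau,\ \sqrt{\kappa_3}\,\pa_3\tau).
\]
Let $\cL=-\Gamma_1^*\Gamma_1$, $\cK=-\Gamma_2^*\Gamma_2$ and
$\Dt=\pa_t+u\cdot\nabla$. Then \eqref{eq:original} reads
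\begin{equation}\label{eq:log}
\left\{
\begin{aligned}
 \Dt q+\Div u&=0,\\
 \Dt u+e^\tau\nabla p&=e^{-q}\cL u,\\
 c_v\Dt\tau+\Div u&=e^{-q}\cK\tau+\Phi,
\end{aligned}\right.
\qquad \Phi=e^{-q}|\Gamma_2\tau|^2+e^{-p}|\Gamma_1u|^2 .
\end{equation}
We also use the semilinear form
\begin{equation}\label{eq:semi}
\begin{aligned}
 q_t+\Div u&=F_1:=-u\cdot\nabla q,\\
 u_t+\nabla p-\cL u&=F_2:=-u\cdot\nabla u-(e^\tau-1)\nabla p+(e^{-q}-1)\cL u,\\
 \tau_t+\alpha\Div u-\alpha\cK\tau&=F_3:=-u\cdot\nabla\tau
            +\alpha(e^{-q}-1)\cK\tau+\alpha\Phi,
\end{aligned}
\end{equation}
and write $F=(F_1,F_2,F_3)$. The dissipation of order $s$ is
\[
 \cD_s(U)=\|\Gamma U\|_{H^s}^2+\|(\nabla p,\Div u)\|_{H^{s-1}}^2 .
\]

A solution of \eqref{eq:log} on $[0,T]$ is called \emph{strong} if, for
some $\sigma>3/2$,
\begin{equation}\label{eq:strong}
 U\in C([0,T];H^\sigma),\qquad \Gamma U\in L^2(0,T;H^\sigma),\qquad
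 U_t\in L^2(0,T;H^{\sigma-1}).
\end{equation}
The third property follows from the first two and the equations. Let
$X^s=H^s\cap L^\infty$, so that $X^s=H^s$ for $s>3/2$. The equilibrium is
\emph{stable in $X^s$} if for every $\eps>0$ there is $\delta>0$ such that
each $U_0\in C_c^\infty$ with $\|U_0\|_{X^s}\le\delta$ is the initial value
of a global strong solution with $\sup_t\|U(t)\|_{X^s}\le\eps$.

We write $\|\cdot\|_r$ for the norm of $L^r(\R^3)$ and $\|\cdot\|_{a,r}$
for that of $L^a(\R_{x_3};L^r(\R^2_{x_h}))$. The notation $f\lesssim g$
means $f\le Cg$, where $C$ depends only on the coefficients and on fixed
exponents.

\subsection{Stability and sharpness}

\begin{theorem}[Global strong solutions and convergence]\label{thm:global}
Assume \eqref{eq:coeff}, and let $3/2<\sigma\le s$. There are $\delta,C>0$,
depending only on $\sigma$, $s$ and the coefficients, such that the
following holds for every $U_0\in H^s$ with $\|U_0\|_{H^\sigma}\le\delta$.

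\smallskip\noindent\textup{(i) Existence and stability.}
There is a unique global strong solution. It belongs to
$C([0,\infty);H^s)$ and satisfies
\begin{equation}\label{eq:main}
 \sup_{t\ge0}\|U(t)\|_{H^s}^2+\int_0^\infty\cD_s(U(t))\dd t
 \le C\|U_0\|_{H^s}^2 .
\end{equation}

\smallskip\noindent\textup{(ii) Convergence.}
One has $\|U(t)\|_{H^s}\to0$ as $t\to\infty$.

\smallskip\noindent\textup{(iii) Continuous dependence.}
If such data $U_0^n$ converge to $U_0$ in $H^s$, then the solutions satisfy
$\sup_{t\ge0}\|U^n(t)-U(t)\|_{H^s}\to0$.
\end{theorem}

For $\sigma=s=2$, $\nu>0$ and $\kappa_h=\kappa_3$, estimate \eqref{eq:main}
is that of \cite[Theorem~1.1]{FHWW}. In the same setting, part (ii) removes
both localization hypotheses from the $H^2$ convergence in
\cite[Theorem~1.2(ii)]{FHWW}. Theorem~\ref{thm:global} also covers purely
horizontal viscosity ($\nu=0<\kappa_3$) and purely horizontal heat
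conduction ($\kappa_3=0<\nu$). The next theorem shows that its hypotheses
are sharp.

\begin{theorem}[Norm inflation]\label{thm:inflation}
Let $s>0$, and suppose that one of the following holds:
\[
\begin{array}{ll}
 \textup{(a)}\ \ \mu=0; &
 \textup{(b)}\ \ \kappa_h=\kappa_3=0;\\[2pt]
 \textup{(c)}\ \ \nu=\kappa_3=0\ \text{ and }\ s>3/2;\qquad\quad &
 \textup{(d)}\ \ \mu>0\ \text{ and }\ s\le3/2 .
\end{array}
\]
For every $n\ge1$ there are $t_*>0$ and $U_0\in C_c^\infty$ with
$\|U_0\|_{X^s}\le1/n$ such that every strong solution on $[0,t_*]$ with
initial value $U_0$ and $|U|\le1$ satisfies $\|U(t_*)\|_{H^s}\ge n$. In
case \textup{(d)} one can take $t_*\le1/n$.
\end{theorem}

If $\kappa_3\le\kappa_h$, cases (a)--(d) contain all parameters not covered
by Theorem~\ref{thm:global}. We therefore obtain a complete classification.

\begin{corollary}[Characterization of stability]\label{cor:iff}
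Let $s>0$, $\mu,\nu\ge0$ and $0\le\kappa_3\le\kappa_h$. The equilibrium is
stable in $X^s$ if and only if
\[
 s>3/2,\qquad\mu>0,\qquad\kappa_h>0,\qquad\nu+\kappa_3>0 .
\]
In that case it is asymptotically stable. For isotropic conduction
$\kappa_h=\kappa_3=\kappa$, the condition is $s>3/2$, $\mu>0$ and
$\kappa>0$, whatever the value of $\nu\ge0$.
\end{corollary}

\begin{remark*}[Scope of the results]
Theorem~\ref{thm:inflation} excludes stability but does not assert the
formation of a singularity. Theorem~\ref{thm:global} provides no decay
rate, and we do not revisit the rates and profiles of \cite{FHWW} for
localized data. We also leave open the Besov endpoint
$U_0\in B^{3/2}_{2,1}$ and the coefficients $\kappa_h=0<\kappa_3$.
\end{remark*}

\subsection{Main difficulties and proof ideas}

\paragraph{The energy estimate.}
The estimate closes if each cubic term contains two powers of the
dissipation. The variables $u$ and $\tau$ have horizontal smoothing, and
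the horizontal Gagliardo--Nirenberg inequality extracts a fractional power
from each of them. The density has no smoothing, and $\nabla q$ is not
dissipated when $\kappa_3=0$. We write $q=p-\tau$ and use the dissipation
of $\nabla p$, $\Div u$ and $\nabla u_3$ in $H^{s-1}$. This weak
dissipation is available as soon as $\nu+\kappa_3>0$. Every nonlinear term
then falls into one of three commutator estimates or is a simple product.
The margin $s-3/2$ compensates for the failure of
$H^1(\R^2)\subset L^\infty$.

\paragraph{Convergence without localization.}
For general $L^2$ data, the term $u_3\pa_3u$ is not integrable enough for a
direct estimate of the low horizontal frequencies. We use a cutoff in $x_h$
instead, which commutes with vertical transport. Up to time $t$, only a
small part of the shear and entropy energy leaves the cylinder
$|x_h|\le\sqrt t$, and the Poincar\'e inequality controls the remaining
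part. Sound waves are treated by an isotropic frequency cutoff. A weighted
energy estimate converts convergence in $L^2$ into convergence in $H^s$.

\paragraph{The obstructions.}
Each case of Theorem~\ref{thm:inflation} uses an explicit approximate
solution and the same relative energy inequality.
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Case & Reference flow & Growing quantity\\ \midrule
(a) & Wide shear layer carrying a velocity oscillation & $u_2$\\
(b) & Wide shear layer carrying an entropy oscillation & $\tau$\\
(c) & Nearly planar vertical sound wave that steepens & $u_3$\\
(d) & Thin shear layer carrying a density oscillation & $q$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Organization of the paper.}
Section~\ref{sec:global} proves Theorem~\ref{thm:global}(i), and
Section~\ref{sec:conv} proves parts (ii) and (iii).
Appendix~\ref{app:rel} derives the relative energy inequality and is
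independent of the other sections. Appendix~\ref{app:sharp} proves
Theorem~\ref{thm:inflation}.

\section{Global strong solutions}\label{sec:global}

In Sections~\ref{sec:global} and \ref{sec:conv} we assume
\eqref{eq:coeff}. We fix $3/2<\sigma\le s$, an integer $m\ge s+2$, and
\[
 0<\eta<\min\{1,\sigma-3/2\},\qquad r_-=\frac2{1-\eta},\qquad
 r_+=\frac2\eta,\qquad\text{so that}\quad \frac1{r_-}+\frac1{r_+}=\frac12 .
\]

\subsection{Weighted anisotropic inequalities}

Let $f=\sum_{j\ge-1}f_j$, $f_j=\Delta_jf$, be the inhomogeneous
Littlewood--Paley decomposition on $\R^3$ of \cite[Chapter~2]{BCD}, and let
$S_k=\sum_{j<k}\Delta_j$. Bernstein's inequalities hold in all mixed
Lebesgue norms, since they follow from Young's convolution inequality.

A sequence $\omega=(\omega_j)_{j\ge-1}$ is an \emph{admissible weight} if
$\omega_{-1}=1$ and $2^\sigma\le\omega_{j+1}/\omega_j\le2^m$. Put
$\omega'_j=2^{-j}\omega_j$ and
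\[
 \|f\|_\omega^2=\sum_j\omega_j^2\|f_j\|_2^2,\qquad
 \ip fg_{\omega'}=\sum_j\omega_j'^{\,2}\ip{f_j}{g_j},\qquad
 [f]_r^2=\sum_j\omega_j'^{\,2}\|f_j\|_{2,r}^2,
\]
with $\|f\|_{\omega'}=[f]_2$. The weight $\omega_j=2^{(j+1)k}$,
$\sigma\le k\le m$, gives the norms of $H^k$ and $H^{k-1}$. All constants
below are uniform over admissible weights.

\begin{lemma}[Products and compositions]
For $f,g\in L^2$,
\begin{align}
 \|fg\|_\omega&\lesssim\|f\|_\infty\|g\|_\omega+\|f\|_\omega\|g\|_\infty,
                                                    \label{eq:P1}\\
 \|fg\|_{\omega'}&\lesssim\|\nabla f\|_{H^{\sigma-1}}\|g\|_{\omega'}
       +\|\nabla f\|_{\omega'}\|g\|_{H^{\sigma-1}}.\label{eq:P2}
\end{align}
If $\varphi$ is smooth and $\varphi(0)=0$, then
\begin{equation}\label{eq:P3}
 \|\varphi(f)\|_\omega\le C(\varphi,\|f\|_\infty)\|f\|_\omega .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $h^{(k)}$ has spectrum in $\{|\xi|\le C2^k\}$. The geometric
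growth of $\omega$ gives
$\|\sum_kh^{(k)}\|_\omega^2\lesssim\sum_k\omega_k^2\|h^{(k)}\|_2^2$, and the
same holds for $\omega'$. Applying this to
\[
 fg=\sum_{k\ge-1}(S_{k+2}f)g_k+\sum_{k\ge1}f_kS_{k-1}g
\]
proves \eqref{eq:P1}. For \eqref{eq:P2}, use in addition
\[
 \|f\|_\infty\lesssim\|\nabla f\|_{H^{\sigma-1}},\qquad
 \|S_{k-1}g\|_\infty\lesssim2^k\|g\|_{H^{\sigma-1}},\qquad
 \|f_k\|_2\lesssim2^{-k}\|\nabla f_k\|_2\quad(k\ge0).
\]
The first bound holds because $|\xi|^{-1}(1+|\xi|)^{1-\sigma}\in L^2(\R^3)$.
Finally, $\varphi(f)=\sum_kb_kf_k$ with
$b_k=\int_0^1\varphi'(S_kf+tf_k)\dd t$. Since
$\|\nabla^lb_k\|_\infty\le C2^{kl}$, we have
$\|\Delta_j(b_kf_k)\|_2\le C\min\{1,2^{(m+1)(k-j)}\}\|f_k\|_2$. Young's
inequality for series gives \eqref{eq:P3}.
\end{proof}

The next lemma is a mixed-norm variant of \cite[Lemma~2.100]{BCD}.

\begin{lemma}[Commutators]\label{lem:comm}
If $1/r=1/r_1+1/r_2=1/r_3+1/r_4\le1$, then
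\[
 \mathcal C_r(a,b):=\Big(\sum_{j\ge0}\omega_j^2
       \|[\Delta_j,a]b\|_{2,r}^2\Big)^{1/2}
 \lesssim\|\nabla a\|_{\infty,r_1}[b]_{r_2}+\|b\|_{\infty,r_3}[\nabla a]_{r_4}.
\]
\end{lemma}
\begin{proof}
For $j\ge0$ let $k_j=\max\{j-3,0\}$, $a^\flat=S_{k_j}a$ and
$a^\sharp=a-a^\flat$. Then
\[
 [\Delta_j,a]b=[\Delta_j,a^\flat]b-a^\sharp b_j+\Delta_j(a^\sharp b).
\]
Only the blocks $b_l$ with $|l-j|\le3$ contribute to the first term.
Writing $\Delta_j$ as a convolution and applying Taylor's formula to
$a^\flat$, we bound this term in $\|\cdot\|_{2,r}$ by
$C2^{-j}\|\nabla a\|_{\infty,r_1}\sum_{|l-j|\le3}\|b_l\|_{2,r_2}$. The second
term has the same bound, because
$\|a^\sharp\|_{\infty,r_1}\lesssim2^{-j}\|\nabla a\|_{\infty,r_1}$. For the
third,
\[
 \omega_j\|\Delta_j(a^\sharp b)\|_{2,r}\lesssim\|b\|_{\infty,r_3}
 \sum_{k\ge k_j}2^{\sigma(j-k)}\omega_k'\|\nabla a_k\|_{2,r_4}.
\]
Taking the $\ell^2$ norm in $j$ completes the proof.
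\end{proof}

\begin{lemma}[Mixed norms]\label{lem:mixed}
For $2\le r<\infty$ and $\vartheta=1-2/r$,
\begin{gather}
 \|f\|_{2,r}\lesssim\|f\|_2^{1-\vartheta}\|\nabla_hf\|_2^\vartheta,\qquad
 [f]_r\lesssim\|f\|_{\omega'}^{1-\vartheta}\|\nabla_hf\|_{\omega'}^\vartheta,
                                                    \label{eq:GN}\\
 \|f\|_{\infty,2}+\|f\|_{\infty,r_-}\lesssim\|f\|_{H^{\sigma-1}},
                                                    \label{eq:low1}\\
 \|f\|_{\infty,4}\lesssim\|f\|_{H^{\sigma-1}}^{1/2}
                 \|\nabla_hf\|_{H^{\sigma-1}}^{1/2},\qquad
 \|f\|_\infty\lesssim\|f\|_{H^{\sigma-1}}^{\eta}
                 \|\nabla_hf\|_{H^{\sigma-1}}^{1-\eta}.\label{eq:low2}
\end{gather}
\end{lemma}
\begin{proof}
The Gagliardo--Nirenberg inequality in $x_h$ and H\"older's inequality in
$x_3$ and $j$ give \eqref{eq:GN}. Bernstein's inequalities give
\[
 \|f_k\|_{\infty,r}\lesssim2^{k/2}\|f_k\|_{2,r},\quad
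 \|f_k\|_{\infty,r_-}\lesssim2^{k(1/2+\eta)}\|f_k\|_2,\quad
 \|f_k\|_\infty\lesssim2^{k(1/2+\eta)}\|f_k\|_{2,r_+}.
\]
Apply \eqref{eq:GN} to $f_k$ and sum over $k$, using $1/2+\eta<\sigma-1$.
\end{proof}

\subsection{Regularization and uniqueness}

For $0<\eps\le1$, the \emph{regularized system} is \eqref{eq:log} with
$\Gamma_1u$ and $\Gamma_2\tau$ replaced by $(\Gamma_1u,\sqrt\eps\,\pa_3u)$
and $(\Gamma_2\tau,\sqrt\eps\,\pa_3\tau)$, also in the definitions of
$\cL$, $\cK$, $\Phi$ and $\cD_s$. After multiplication of its last two
equations by $e^q$, it is a transport equation for $q$ coupled to a
symmetric strongly parabolic system for $V$. Kawashima's local existence
theorem for such systems \cite[Chapter~II]{Kawashima} gives the following
statement.

\begin{lemma}[Local existence]\label{lem:local}
For $U_0\in H^m$, the regularized system has a solution
$U\in C([0,T];H^m)$ with $\nabla V\in L^2(0,T;H^m)$. The time $T>0$ depends
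only on $\eps$, the coefficients and an upper bound for $\|U_0\|_{H^m}$.
\end{lemma}

\begin{lemma}[Difference estimate]\label{lem:diff}
Let $U$ and $\tilde U$ be strong solutions of \eqref{eq:log} on $[0,T]$,
where $\tilde U$ satisfies \eqref{eq:strong} with the fixed exponent
$\sigma$. Then
\[
 \sup_{0\le t\le T}\|U(t)-\tilde U(t)\|_2\le C\|U(0)-\tilde U(0)\|_2,
\]
where $C$ depends on $T$, on $\sup|U|$, and on the norms of $\tilde U$ in
\eqref{eq:strong}.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:rel} with zero residuals, and write $W=U-\tilde U$. By
\eqref{eq:strong}, \eqref{eq:P2} and \eqref{eq:low1}, the coefficients in
that lemma satisfy $\|A\|_{\infty,r_-}\in L^2(0,T)$ and
$\|B\|_{\infty,r_-}\in L^\infty(0,T)$. H\"older's inequality and
\eqref{eq:GN} with $r=r_+$ bound the right side of \eqref{eq:rel} by
\[
 C\bigl(\|A\|_{\infty,r_-}\|W\|_2+\|B\|_{\infty,r_-}\|\Gamma W\|_2\bigr)
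       \|W\|_2^\eta\|\Gamma W\|_2^{1-\eta}.
\]
Young's inequality yields
$\cR'\le C(\|A\|_{\infty,r_-}^{2/(1+\eta)}+\|B\|_{\infty,r_-}^{2/\eta})\cR$,
and Gronwall's lemma concludes the proof.
\end{proof}

\subsection{The nonlinear energy estimate}

Let $U$ be a solution given by Lemma~\ref{lem:local} with
$\|U(t)\|_{H^\sigma}\le1$. The constants in this subsection do not depend
on $\eps$ or $T$. For an admissible weight, set
\begin{gather*}
 E=\|U\|_{H^\sigma},\qquad D=\cD_\sigma(U)^{1/2},\qquad E_\omega=\|U\|_\omega,\\
 D_\omega=\|\Gamma U\|_\omega+\|(\nabla p,\Div u)\|_{\omega'},\qquad
 \bar D_\omega=D_\omega+DE_\omega,\qquad
 \cN=(E\bar D_\omega+DE_\omega)\bar D_\omega .
\end{gather*}
We shall bound every error term by $C\cN$. Put
$I_\vartheta=E^{1-\vartheta}D^\vartheta$ and
$J_\vartheta=E_\omega^{1-\vartheta}\bar D_\omega^\vartheta$. For
$a,b,c\in[0,1]$ with $a+b+c=2$,
\begin{equation}\label{eq:count}
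 I_aJ_bJ_c=(E\bar D_\omega)^{1-a}(DE_\omega)^a\bar D_\omega\le\cN .
\end{equation}

\subsubsection{Classification of the factors}

For a function $b$ constructed from $U$, we write
\begin{align*}
 b\in\sE\quad&\text{if}\quad\|b\|_{H^{\sigma-1}}\lesssim E
        \ \text{ and }\ \|b\|_{\omega'}\lesssim E_\omega,\\
 b\in\sD\quad&\text{if}\quad\|b\|_{H^{\sigma-1}}\lesssim D
        \ \text{ and }\ \|b\|_{\omega'}\lesssim\bar D_\omega .
\end{align*}
We put $\sW=\sE\cap\sD$, and write $b\in\sH$ if $b\in\sE$ and
$\nabla_hb\in\sD$. Lemma~\ref{lem:mixed} gives
\begin{equation}\label{eq:ledger}
\begin{aligned}
 b\in\sH:&\quad\|b\|_{\infty,4}\lesssim I_{1/2},\quad
    \|b\|_\infty\lesssim I_{1-\eta},\quad
    [b]_4\lesssim J_{1/2},\quad[b]_{r_+}\lesssim J_{1-\eta};\\
 b\in\sD:&\quad\|b\|_{\infty,2}+\|b\|_{\infty,r_-}\lesssim I_1,\quad
    [b]_2\lesssim J_1;\\
 b\in\sW:&\quad\|b\|_{\infty,r_-}\lesssim I_\eta,\quad[b]_2\lesssim J_\eta .
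\end{aligned}
\end{equation}

\begin{lemma}[Classes and sources]\label{lem:classes}
One has
\begin{gather}
 \nabla V,\ \nabla e^\tau\in\sH,\qquad
 \cL u,\ \cK\tau,\ \Dt\tau\in\sD,\notag\\
 \nabla p,\ \Div u,\ \Gamma U,\ \nabla_hU,\ \nabla u_3,\
       \nabla(e^{-q}-e^\tau)\in\sW,\notag\\
 \|F\|_{\omega'}\lesssim E\bar D_\omega+DE_\omega,\qquad
 \|\Phi\|_\omega\lesssim D\bar D_\omega .\label{eq:sources}
\end{gather}
\end{lemma}
\begin{proof}
Since $\mu,\kappa_h>0$, we have $|\nabla_hV|\lesssim|\Gamma U|$. The
assertions about linear expressions in $U$ follow from the definitions and
the identities
\[
 \nabla_hq=\nabla_hp-\nabla_h\tau,\qquad\pa_3u_3=\Div u-\Div_hu_h .
\]
Moreover, $\nabla\Gamma U\in\sD$.

Estimate \eqref{eq:P2}, used with $\omega$ and with the weight of
$H^\sigma$, gives two product rules. If $\nabla f$ and $g$ are in $\sE$,
then $fg\in\sE$. If one of them is in $\sE$ and the other is in $\sD$, then
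\begin{equation}\label{eq:rule}
 \|fg\|_{H^{\sigma-1}}\lesssim ED,\qquad
 \|fg\|_{\omega'}\lesssim E\bar D_\omega+DE_\omega,
 \qquad\text{and hence }fg\in\sD .
\end{equation}
By \eqref{eq:P3}, $\nabla\varphi(U)\in\sE$ for every smooth $\varphi$.
Multiplication by $\varphi(U)$ therefore preserves $\sE$ and $\sD$.

It follows that $\nabla e^\tau\in\sE$. By \eqref{eq:P1} and \eqref{eq:P3},
$\|e^\tau\nabla_h\tau\|_\omega\lesssim D_\omega+DE_\omega$ and
$\|e^\tau\nabla_h\tau\|_{H^\sigma}\lesssim D$, so $\nabla e^\tau\in\sH$.
Next,
\[
 \nabla(e^{-q}-e^\tau)=-e^{-q}\nabla p+(e^{-p}-1)\nabla e^\tau .
\]
Both terms are in $\sW$, because $\nabla p$ and $\nabla(e^{-p}-1)$ are in
$\sW$.

Every term of $F$ is a product covered by \eqref{eq:rule}. For
$u_3\pa_3U$, take $f=u_3$ and use $\nabla u_3\in\sD$. For $\Phi$, take
$f=\Gamma U$ and $g=\varphi(U)\Gamma U$. In the remaining products, take
$g=\nabla_hU$, $\nabla p$, $\cL u$ or $\cK\tau$. This proves the bound for
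$F$. It also gives $\Phi\in\sD$, and hence $\Dt\tau\in\sD$ by
\eqref{eq:log}. The bound for $\|\Phi\|_\omega$ follows from \eqref{eq:P1},
\eqref{eq:P3} and $\|\Gamma U\|_\infty\lesssim D$.
\end{proof}

\subsubsection{Dyadic energy estimates}

For $j\ge0$, define
\[
 e_j=\frac12\int_{\R^3}\bigl(q_j^2+e^{-\tau}|u_j|^2+c_v\tau_j^2\bigr)\dd x .
\]
Differential inequalities are understood after integration in time. The
regularity in Lemma~\ref{lem:local} then justifies the sums over $j$.

\begin{lemma}[Nonlinear energy estimate]\label{lem:dyadic}
There is $c>0$ such that
\[
 \ddt\sum_{j\ge0}\omega_j^2e_j+c\sum_{j\ge0}\omega_j^2\|\Gamma U_j\|_2^2
 \lesssim\cN .
\]
\end{lemma}
\begin{proof}
\step{Step 1. The localized equations.}
Applying $\Delta_j$ to \eqref{eq:log} gives
\begin{align*}
 \Dt q_j+\Div u_j&=R_j^1,&
 R_j^1&=-[\Delta_j,u\cdot\nabla]q,\\
 \Dt u_j+e^\tau\nabla p_j-e^{-q}\cL u_j&=R_j^2,&
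 R_j^2&=-[\Delta_j,u\cdot\nabla]u-[\Delta_j,e^\tau]\nabla p
                +[\Delta_j,e^{-q}]\cL u,\\
 c_v\Dt\tau_j+\Div u_j-e^{-q}\cK\tau_j&=R_j^3+\Phi_j,&
 R_j^3&=-c_v[\Delta_j,u\cdot\nabla]\tau+[\Delta_j,e^{-q}]\cK\tau .
\end{align*}
Test these equations with $q_j$, $e^{-\tau}u_j$ and $\tau_j$. The coupling
terms sum to $\int\Div(p_ju_j)\dd x=0$. We integrate the diffusion terms by
parts and use $q_j=p_j-\tau_j$. With $R_j=(R_j^1,R_j^2,R_j^3)$, this gives
\begin{equation}\label{eq:ej}
\begin{aligned}
 e_j'+c\|\Gamma U_j\|_2^2\lesssim\int_{\R^3}\Big\{&
   |R_j||V_j|+|R_j^1||p_j|+|\Div u|\,p_j^2
   +(|\Div u|+|\Dt\tau|)|V_j|^2\\
 &+(|\nabla p|+|\nabla\tau|)|\Gamma U_j||V_j|+|\Phi_j||\tau_j|\Big\}\dd x .
\end{aligned}
\end{equation}
We multiply by $\omega_j^2$ and sum over $j\ge0$. By Bernstein's inequality
and \eqref{eq:ledger}, the $\ell^2$ norms of
\begin{equation}\label{eq:tests}
 \omega_j\|V_j\|_{2,4},\qquad\omega_j\|V_j\|_{2,r_+},\qquad\omega_j\|p_j\|_2
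\end{equation}
are bounded by constant multiples of $J_{1/2}$, $J_{1-\eta}$ and
$\min\{J_\eta,J_1\}$, respectively.

\step{Step 2. Three commutator bounds.}
Let $r_+'$ be the exponent conjugate to $r_+$, so that
$1/r_+'=1/2+1/r_-$. Lemma~\ref{lem:comm} and \eqref{eq:ledger} give the
following estimates, in which $\nabla a$ and $b$ may belong to the two
indicated classes in either order:
\begin{align}
 (\sH,\sD):&\qquad\mathcal C_{4/3}(a,b)\lesssim I_{1/2}J_1+I_1J_{1/2},
                                                  \label{eq:C1}\\
 (\sH,\sW):&\qquad\mathcal C_2(a,b)\lesssim I_{1-\eta}J_\eta+I_\eta J_{1-\eta},
                                                  \label{eq:C2}\\
 (\sW,\sD):&\qquad\mathcal C_{r_+'}(a,b)\lesssim I_\eta J_1+I_1J_\eta .
                                                  \label{eq:C3}
\end{align}
The horizontal exponents in Lemma~\ref{lem:comm} are $4$ and $2$ for
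\eqref{eq:C1}, and $r_-$ and $2$ for \eqref{eq:C3}. For \eqref{eq:C2}, they
are $(\infty,2)$ in one term and $(r_-,r_+)$ in the other.

We pair \eqref{eq:C1} with $V_j$ in $\|\cdot\|_{2,4}$, \eqref{eq:C2} with
$p_j$ in $L^2$, and \eqref{eq:C3} with $V_j$ in $\|\cdot\|_{2,r_+}$. These
pairings supply the factors $J_{1/2}$, $J_1$ and $J_{1-\eta}$. In each case
the three indices sum to $2$, so \eqref{eq:count} bounds the result by
$C\cN$.

\step{Step 3. Transport, pressure and variable diffusion.}
For $f=u,\tau,p$, write
\[
 [\Delta_j,u\cdot\nabla]f=[\Delta_j,u_h]\cdot\nabla_hf+[\Delta_j,u_3]\pa_3f .
\]
In the first term, $\nabla u_h\in\sH$ and $\nabla_hf\in\sW$. In the second,
$\nabla u_3\in\sW$ and $\pa_3f\in\sH$ when $f=u,\tau$, whereas
$\nabla u_3\in\sH$ and $\pa_3f\in\sW$ when $f=p$. Since $q=p-\tau$, all the
transport commutators are sums of terms of type $(\sH,\sW)$. They satisfy
both \eqref{eq:C1} and \eqref{eq:C2}.

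The pressure commutator is of type $(\sH,\sD)$. In the diffusion
commutators, split $e^{-q}=e^\tau+(e^{-q}-e^\tau)$. By
Lemma~\ref{lem:classes}, the two parts are of types $(\sH,\sD)$ and
$(\sW,\sD)$. The pressure and diffusion commutators are paired only with
$V_j$. Step~2 therefore controls the first two terms in \eqref{eq:ej}.

\step{Step 4. The remaining terms.}
By H\"older's inequality, \eqref{eq:ledger}, \eqref{eq:sources} and
\eqref{eq:tests}, the other terms in \eqref{eq:ej} contribute at most a
constant times
\begin{align*}
 \|\Div u\|_\infty J_\eta J_1&\lesssim I_{1-\eta}J_\eta J_1,&
 \|(\Div u,\Dt\tau)\|_{\infty,2}J_{1/2}^2&\lesssim I_1J_{1/2}^2,\\
 \|\nabla p\|_{\infty,r_-}J_1J_{1-\eta}&\lesssim I_\eta J_1J_{1-\eta},&
 \|\nabla\tau\|_{\infty,4}J_1J_{1/2}&\lesssim I_{1/2}J_1J_{1/2},
\end{align*}
and $\|\Phi\|_\omega E_\omega\lesssim I_1J_1J_0$. Each of these products is
bounded by \eqref{eq:count}.
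\end{proof}

\subsubsection{Acoustic compensation and the closed estimate}

The third condition in \eqref{eq:coeff} enters only through the next lemma.

\begin{lemma}[Acoustic compensation]\label{lem:cross}
Let $\beta_0=(\gamma+1)/\alpha$ if $\kappa_3>0$ and $\beta_0=0$ otherwise,
and set
\[
 \mathcal X=\ip u{\nabla p}_{\omega'}+\beta_0\ip\tau{\Div u}_{\omega'}.
\]
Then $|\mathcal X|\lesssim E_\omega^2$ and
\[
 \mathcal X'+\tfrac12\|(\nabla p,\Div u)\|_{\omega'}^2
 \lesssim\|\Gamma U\|_\omega^2+\cN .
\]
\end{lemma}
\begin{proof}
The first bound follows from the Cauchy--Schwarz inequality. By
\eqref{eq:semi},
\begin{equation}\label{eq:p}
 p_t+\gamma\Div u=\alpha\cK\tau+F_1+F_3 .
\end{equation}
Put $Y=\|(\nabla p,\Div u)\|_{\omega'}$ and
$\Xi=\|\Gamma U\|_\omega+\|F\|_{\omega'}$. Integration by parts gives
\begin{align*}
 \ddt\ip u{\nabla p}_{\omega'}
  &=\ip{u_t}{\nabla p}_{\omega'}-\ip{\Div u}{p_t}_{\omega'}
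   =-\|\nabla p\|_{\omega'}^2+\gamma\|\Div u\|_{\omega'}^2+O(\Xi Y),\\
 \ddt\ip\tau{\Div u}_{\omega'}
  &=\ip{\tau_t}{\Div u}_{\omega'}-\ip{\nabla\tau}{u_t}_{\omega'}
   =-\alpha\|\Div u\|_{\omega'}^2
      +O\bigl(\Xi Y+\|\nabla\tau\|_{\omega'}(Y+\Xi)\bigr).
\end{align*}
If $\kappa_3>0$, then $\|\nabla\tau\|_{\omega'}\lesssim\Xi$ and
$\gamma-\alpha\beta_0=-1$. If $\kappa_3=0$, then $\nu>0$, so
$\|\Div u\|_{\omega'}\lesssim\Xi$. In both cases
$\mathcal X'+Y^2\lesssim\Xi Y+\Xi^2$. Finally,
$\|F\|_{\omega'}^2\lesssim\cN$ by \eqref{eq:sources}.
\end{proof}

\begin{proposition}[Closed weighted energy]\label{prop:closed}
There are $\delta_*,C>0$, independent of $\eps$, $T$ and $\omega$, such
that $\sup_{[0,T]}E\le\delta_*$ implies
\begin{equation}\label{eq:closed}
 \sup_{0\le t\le T}E_\omega(t)^2+\int_0^TD_\omega^2\dd t\le CE_\omega(0)^2 .
\end{equation}
\end{proposition}
\begin{proof}
Let $\cR_0\simeq\|U\|_2^2$ be the relative energy of Lemma~\ref{lem:rel}
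with $\tilde U=0$. That lemma gives
\begin{equation}\label{eq:zero}
 \cR_0'+c\|\Gamma U\|_2^2\le0 .
\end{equation}
Fix a small $c_1>0$ and set
$\mathcal E_\omega=\cR_0+\sum_{j\ge0}\omega_j^2e_j+c_1\mathcal X$. Then
$\mathcal E_\omega\simeq E_\omega^2$. Lemmas~\ref{lem:dyadic} and
\ref{lem:cross} and \eqref{eq:zero} yield
\[
 \mathcal E_\omega'+cD_\omega^2\lesssim\cN
 \lesssim ED_\omega^2+DE_\omega D_\omega+D^2E_\omega^2 .
\]
For small $\delta_*$, Young's inequality gives
\begin{equation}\label{eq:gron}
 \mathcal E_\omega'+\tfrac c2D_\omega^2\lesssim D^2E_\omega^2 .
\end{equation}
First take $\omega_j=2^{(j+1)\sigma}$. Then $E_\omega\simeq E$ and
$D_\omega\simeq D$, so the right side is absorbed after decreasing
$\delta_*$. Hence $\int_0^TD^2\dd t\lesssim\delta_*^2$. For a general
weight, \eqref{eq:closed} now follows from \eqref{eq:gron} and Gronwall's
lemma.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:global}(i)}

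\begin{lemma}[Choice of a weight]\label{lem:weight}
Every compact set $\mathscr C\subset H^s$ is bounded in $\|\cdot\|_\omega$
for some admissible weight with $2^{-js}\omega_j\to\infty$. On any set
bounded in this norm, convergence in $L^2$ implies convergence in $H^s$.
\end{lemma}
\begin{proof}
Choose $0\le j_1<j_2<\cdots$ so that
$\sum_{j\ge j_k}2^{2js}\|f_j\|_2^2\le8^{-k}$ for all $f\in\mathscr C$. Put
$j_0=-1$ and $\omega_j=2^{(j+1)s+k}$ for $j_k\le j<j_{k+1}$. This weight has
the required properties. The second assertion follows from
\[
 \|f\|_{H^s}\lesssim2^{ls}\|f\|_2
       +\|f\|_\omega\sup_{j\ge l}2^{js}\omega_j^{-1},\qquad l\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}(i)]
Let $U^n$ solve the regularized system with $\eps=1/n$ and datum $S_nU_0$,
and note that $\|S_nU_0\|_\omega\le\|U_0\|_\omega$. If $\delta$ is small,
\eqref{eq:closed} for the weight of $H^\sigma$ and a continuity argument
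give $\|U^n(t)\|_{H^\sigma}\le\delta_*/2$ on the interval of existence. The
same estimate for the weight of $H^m$ bounds $\|U^n(t)\|_{H^m}$.
Lemma~\ref{lem:local} then shows that $U^n$ is global.

By \eqref{eq:semi} and \eqref{eq:rule}, $\pa_tU^n$ is bounded in
$L^2(0,T;H^{\sigma-1})$ for each $T$. The Rellich and Arzel\`a--Ascoli
theorems give a subsequence that converges in
$C([0,T];H^1_{\rm loc}\cap L^\infty_{\rm loc})$ for every $T$. This suffices
to pass to the limit in the transport, pressure and heating terms. In the
diffusion terms, the coefficient $e^{-q^n}$ converges locally uniformly and
the other factor converges weakly in $L^2((0,T)\times\R^3)$. Thus the limit
$U$ solves \eqref{eq:log}. By lower semicontinuity,
\begin{equation}\label{eq:limit}
 \sup_{t\ge0}\|U(t)\|_\omega^2+\int_0^\infty D_\omega^2\dd t
 \le C\|U_0\|_\omega^2
 \qquad\text{for every admissible }\omega .
\end{equation}
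The weight of $H^s$ gives \eqref{eq:main}. The bound on $U_t$ gives
$U\in C([0,\infty);L^2)$. Lemma~\ref{lem:weight} with $\mathscr C=\{U_0\}$
and \eqref{eq:limit} improve this to $U\in C([0,\infty);H^s)$. Uniqueness
follows from Lemma~\ref{lem:diff}.
\end{proof}

\section{Convergence in the full Sobolev norm}\label{sec:conv}

Let $U$ be the solution just constructed. We retain the notation
$D=\cD_\sigma(U)^{1/2}$, so that $\|U(t)\|_{H^\sigma}\le1$ and
$D\in L^2(0,\infty)$. Let $\mathbb P$ be the Leray projection and
$\mathbb Q=I-\mathbb P$, and set
\[
 v=\mathbb Pu,\qquad w=\mathbb Qu,\qquad\Sigma=c_v\tau-q .
\]
The functions $p,w,v,\Sigma$ determine $U$ linearly. The definition of $D$
and the identity $\|\nabla w\|_2=\|\Div u\|_2$ give
\begin{equation}\label{eq:D}
 \|\nabla(p,w)\|_2+\|\nabla_h(v,\Sigma)\|_2+\|\Gamma_2\Sigma\|_2
   +\|(\cL u,\cK\tau)\|_2\lesssim D .
\end{equation}
The inequality
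$\|f\|_4^4\lesssim\|f\|_{\infty,2}^2\|\nabla_hf\|_2^2$, estimate
\eqref{eq:low1}, and the boundedness of $\mathbb P$ on $L^4$ give
\begin{equation}\label{eq:L4}
 \|(U,v)\|_4^2\lesssim D .
\end{equation}

\subsection{Localized energy estimates}

For $L\ge1$, let $\Pi_L$ be the Fourier projection onto $\{|\xi|\le1/L\}$.
Put $\zeta_L(x)=\zeta(x_h/L)$, where $\zeta$ is smooth, $0\le\zeta\le1$,
$\zeta=0$ for $|x_h|\le1/2$, and $\zeta=1$ for $|x_h|\ge1$. Define
\[
 \mathcal T_L=\|\Pi_Lp\|_2^2+\gamma\|\Pi_Lw\|_2^2
       +\int_{\R^3}\zeta_L\bigl(|v|^2+\rho\Sigma^2\bigr)\dd x .
\]

\begin{lemma}[Energy at large scales]\label{lem:tail}
Uniformly for $L\ge1$ and almost every $t$,
\begin{equation}\label{eq:tail}
 \mathcal T_L'\lesssim D^2+D/L,\qquad
 \|U\|_2^2\lesssim\mathcal T_L+L^2D^2 .
\end{equation}
\end{lemma}
\begin{proof}
\step{Step 1. The acoustic variables.}
Write $u\cdot\nabla U=\Div(u\otimes U)-U\Div u$. By \eqref{eq:L4},
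$\|u\otimes U\|_2\lesssim D$. Every other term of $F$ is bounded in
$L^{6/5}$ by
\[
 C\|(U,\Gamma U)\|_3\|(\Div u,\nabla p,\cL u,\cK\tau,\Gamma U)\|_2\lesssim D .
\]
Hence $\|(F,\cL u,\cK\tau)\|_{\dot H^{-1}}\lesssim D$. Test \eqref{eq:p}
with $\Pi_Lp$, and test $w_t+\nabla p=\mathbb Q(\cL u+F_2)$ with
$\gamma\Pi_Lw$. The coupling terms cancel, so \eqref{eq:D} gives
\[
 \ddt\bigl(\|\Pi_Lp\|_2^2+\gamma\|\Pi_Lw\|_2^2\bigr)
 \lesssim D\|\nabla(p,w)\|_2\lesssim D^2 .
\]

\step{Step 2. The entropy.}
By \eqref{eq:log}, $\rho\Dt\Sigma=\cK\tau+\rho\Phi$. Therefore
\[
 \frac12\ddt\int\zeta_L\rho\Sigma^2\dd x
 =\frac12\int\rho\Sigma^2u\cdot\nabla\zeta_L\dd x
   -\ip{\Gamma_2(\zeta_L\Sigma)}{\Gamma_2\tau}+\int\zeta_L\rho\Sigma\Phi\dd x .
\]
The first term is at most $CL^{-1}\|U\|_2\|U\|_4^2\lesssim D/L$. By
\eqref{eq:D}, the second is at most $C(D^2+D/L)$. The third is at most
$CD^2$, since $\Sigma$ is bounded.

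\step{Step 3. The solenoidal velocity.}
The projected momentum equation is
\[
 v_t-\mu\Delta_hv=\mathbb P(-u\cdot\nabla v+F_2^\circ),\qquad
 F_2^\circ=-u\cdot\nabla w-(e^\tau-1)\nabla p+(e^{-q}-1)\cL u .
\]
We test it with $\zeta_Lv$. Integration by parts gives
$\ip{\Delta_hv}{\zeta_Lv}\lesssim D/L$. By \eqref{eq:D} and \eqref{eq:L4},
\[
 |\ip{F_2^\circ}{\mathbb P(\zeta_Lv)}|
 \lesssim\|F_2^\circ\|_{4/3}\|v\|_4\lesssim\|U\|_4^2D\lesssim D^2 .
\]
For the transport term, write $\mathbb P(\zeta_Lv)=\zeta_Lv-\Psi$ with
$\Psi=\mathbb Q(\zeta_Lv)$. Then $\|\Psi\|_4\lesssim\|v\|_4$. Since
$\Div v=0$, we also have
$\|\nabla\Psi\|_2=\|v\cdot\nabla\zeta_L\|_2\lesssim1/L$. Integration by
parts and \eqref{eq:L4} yield
\[
 |\ip{u\cdot\nabla v}{\zeta_Lv-\Psi}|
 \lesssim\|\Div u\|_2\|v\|_4\|(v,\Psi)\|_4
    +\|u\|_4\|v\|_4\bigl(L^{-1}\|v\|_2+\|\nabla\Psi\|_2\bigr)
 \lesssim D^2+D/L .
\]
Steps~1--3 prove the first inequality in \eqref{eq:tail}.

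\step{Step 4. Recovery of the full energy.}
By \eqref{eq:D}, $\|(I-\Pi_L)(p,w)\|_2\lesssim LD$. Let $Y=(v,\Sigma)$. For
each $x_3$, apply the Poincar\'e inequality on the disc $|x_h|\le2L$ to
$(1-\zeta_{2L})Y$. This function equals $Y$ for $|x_h|\le L$, and
$|\nabla_h\zeta_{2L}|\lesssim L^{-1}\zeta_L$. Consequently,
\[
 \|Y\|_2^2\lesssim\int\zeta_L|Y|^2\dd x+L^2\|\nabla_hY\|_2^2 .
\]
Together with \eqref{eq:D}, this gives the second inequality.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:global}}

\begin{proof}[Proof of (ii)]
Since $D^2$ is integrable, there are times $t_n\to\infty$ at which
\eqref{eq:tail} holds and $t_nD(t_n)^2\to0$. Fix $t_0>0$, and put
$L_n=\sqrt{t_n}$ and $d=\|D\|_{L^2(t_0,\infty)}$. Lemma~\ref{lem:tail} and
the Cauchy--Schwarz inequality in time give
\[
 \|U(t_n)\|_2^2\lesssim\mathcal T_{L_n}(t_0)+d^2+d+t_nD(t_n)^2 .
\]
By dominated convergence, $\mathcal T_{L_n}(t_0)\to0$. Letting first
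$n\to\infty$ and then $t_0\to\infty$, we obtain $\|U(t_n)\|_2\to0$. The
energy $\cR_0\simeq\|U\|_2^2$ is nonincreasing by \eqref{eq:zero}, which
also holds for $\eps=0$. Thus $\|U(t)\|_2\to0$. Lemma~\ref{lem:weight} with
$\mathscr C=\{U_0\}$ and \eqref{eq:limit} give convergence in $H^s$.
\end{proof}

\begin{proof}[Proof of (iii)]
By Lemma~\ref{lem:diff}, $U^n\to U$ in $C([0,T];L^2)$ for every $T$. By
\eqref{eq:zero}, $\sup_{t\ge T}\|U^n(t)\|_2\lesssim\|U^n(T)\|_2$. These
facts and part (ii) give $\sup_{t\ge0}\|U^n(t)-U(t)\|_2\to0$. Now apply
Lemma~\ref{lem:weight} to the compact set $\{U_0^n\}_n\cup\{U_0\}$ and use
\eqref{eq:limit}.
\end{proof}

\appendix

\section{The relative energy inequality}\label{app:rel}

Here the dissipation coefficients are arbitrary nonnegative numbers. The
calculation also applies to the regularized system, uniformly in $\eps$.

Let $U$ be a strong solution on $[0,T]$, and let
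$\tilde U=(\tilde q,\tilde u,\tilde\tau)$ be any field satisfying
\eqref{eq:strong}. Its \emph{residuals} $f_q,f_u,f_\tau$ are the left sides
minus the right sides of \eqref{eq:log}, evaluated at $\tilde U$. Put
$W=(a,z,b)=U-\tilde U$, $\tilde\rho=e^{\tilde q}$, $h(y)=e^y-1-y$, and
\begin{gather*}
 \cR=\int_{\R^3}\rho\Bigl(h(-a)+\tfrac12e^{-\tilde\tau}|z|^2+c_vh(b)\Bigr)\dd x,\\
 A=|\nabla\tilde U|+|\pa_t\tilde U|+|\cL\tilde u|+|\cK\tilde\tau|
        +|\Gamma\tilde U|^2,\qquad
 B=|\nabla\tilde\tau|+|\Gamma\tilde U| .
\end{gather*}

\begin{lemma}[Relative energy]\label{lem:rel}
With constants depending only on the coefficients and on bounds for $|U|$
and $|\tilde U|$, one has $\cR\simeq\|W\|_2^2$ and
\begin{equation}\label{eq:rel}
\begin{aligned}
 \cR'+c\|\Gamma W\|_2^2\le{}&
   C\int_{\R^3}\bigl(A|W|+B|\Gamma W|\bigr)|(z,b)|\dd x\\
 &+C\|(f_q,f_\tau)\|_2\|W\|_2+|\ip{\tilde\rho e^{-\tilde\tau}f_u}z| .
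\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
The equivalence follows from Taylor's formula. The differences satisfy
\begin{align*}
 \Dt a={}&-\Div z-z\cdot\nabla\tilde q-f_q,\\
 \Dt z={}&-e^\tau\nabla p+e^{\tilde\tau}\nabla\tilde p-z\cdot\nabla\tilde u
       +e^{-q}(\cL u-e^a\cL\tilde u)-f_u,\\
 c_v\Dt b={}&-\Div z-c_vz\cdot\nabla\tilde\tau
   +e^{-q}\bigl[\cK\tau+|\Gamma_2\tau|^2
            -e^a(\cK\tilde\tau+|\Gamma_2\tilde\tau|^2)\bigr]\\
   &+e^{-q}\bigl[e^{-\tau}|\Gamma_1u|^2
            -e^{a-\tilde\tau}|\Gamma_1\tilde u|^2\bigr]-f_\tau .
\end{align*}
The continuity equation gives $\ddt\int\rho g\dd x=\int\rho\Dt g\dd x$. We
obtain $\cR'$ by testing the three equations with $\rho(1-e^{-a})$,
$\rho e^{-\tilde\tau}z$ and $\rho(e^b-1)$, and adding
$\frac12\int\rho|z|^2\Dt e^{-\tilde\tau}\dd x$. The regularity
\eqref{eq:strong} justifies the chain rule and the integrations by parts.

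Call a term \emph{harmless} if it is bounded by the first integral in
\eqref{eq:rel}. The added term and the terms containing
$z\cdot\nabla\tilde U$ are harmless.

\step{Pressure and divergence.}
Since $\rho=\tilde\rho e^a$, these terms sum to
\[
 -\int\tilde\rho\,\Div\bigl((e^{a+b}-1)z\bigr)\dd x
 -\int\rho(e^b-1)z\cdot\nabla\tilde p\dd x .
\]
Both integrals are harmless, the first after an integration by parts.

\step{Viscosity and viscous heating.}
The viscous term is
$\int e^{-\tilde\tau}z\cdot[\cL z-(e^a-1)\cL\tilde u]\dd x$. It equals
$-\int e^{-\tilde\tau}|\Gamma_1z|^2\dd x$ plus harmless terms. The heating
term is
\[
 \int(e^b-1)\Bigl[e^{-\tau}|\Gamma_1z|^2
    +2e^{-\tau}\Gamma_1z\cdot\Gamma_1\tilde u
    +(e^{-\tau}-e^{a-\tilde\tau})|\Gamma_1\tilde u|^2\Bigr]\dd x .
\]
Its last two parts are harmless, and
$(e^b-1)e^{-\tau}=e^{-\tilde\tau}-e^{-\tau}$. The two contributions
therefore leave $-\int e^{-\tau}|\Gamma_1z|^2\dd x$.

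\step{Heat conduction.}
The conduction term is
\[
 \int(e^b-1)\Bigl[\cK b+|\Gamma_2b|^2+2\Gamma_2b\cdot\Gamma_2\tilde\tau
       -(e^a-1)(\cK\tilde\tau+|\Gamma_2\tilde\tau|^2)\Bigr]\dd x .
\]
The first two parts give exactly $-\|\Gamma_2b\|_2^2$, and the others are
harmless.

\step{Residuals.}
The terms containing $f_q$ and $f_\tau$ are bounded by the
Cauchy--Schwarz inequality. In the term containing $f_u$, replacing $\rho$
by $\tilde\rho$ produces a harmless error, because $|f_u|\le CA$.
\end{proof}

When $A$ and $B$ are bounded, Young's inequality turns \eqref{eq:rel} into
\begin{equation}\label{eq:rel2}
 \cR'+c\|\Gamma W\|_2^2\le C(\|A\|_\infty+\|B\|_\infty^2)\cR
   +C\|(f_q,f_\tau)\|_2\cR^{1/2}+|\ip{\tilde\rho e^{-\tilde\tau}f_u}z| .
\end{equation}

\section{Obstructions to stability}\label{app:sharp}

We prove Theorem~\ref{thm:inflation}. Throughout, $U$ denotes any strong
solution on $[0,t_*]$ with the chosen datum and with $|U|\le1$. The
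reference fields also satisfy $|\tilde U|\le1$, so the constants in
\eqref{eq:rel2} are fixed.

\subsection{Oscillatory profiles}

Put $\beta=1+\alpha/2$, and fix the following functions:
\begin{itemize}
\item $\chi\in C_c^\infty(\R^2)$, with $0\le\chi\le1$ and $\chi=1$ on the
unit disc;
\item a divergence-free $\phi\in C_c^\infty(\R^2;\R^2)$ equal to $(1,0)$ on
$\operatorname{supp}\chi$;
\item $\psi\in C_c^\infty(-1,1)$, with $\int\psi=0$ and $\min\psi'=-1/\beta$;
\item $g_0\in C_c^\infty(\R)$, with $g_0(Z)=Z$ on $[-1,1]$.
\end{itemize}
For $L,N\ge1$ and $k\ge0$, write $X=x_h/L$ and
\[
 P_{L,N,k}(x)=L^{-1}N^{1/2}\chi(X)\psi(Nx_3)\cos\bigl(N(x_1-kx_3)\bigr).
\]

\begin{lemma}[Sheared oscillations]\label{lem:packet}
One has $\|P_{L,N,0}\|_{H^s}\le CN^s$. There are $c_0,K_0>0$ such that, for
$K\ge K_0$, $LN\ge K_0$ and $\Lambda>0$,
\[
 \|f-\Lambda P_{L,N,K}\|_2\le c_0\Lambda
 \quad\Longrightarrow\quad\|f\|_{H^s}\ge c_0\Lambda(KN/2)^s .
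\]
\end{lemma}
\begin{proof}
The first bound follows by differentiation for integer $s$ and by
interpolation otherwise. By the Riemann--Lebesgue lemma in $X_1$,
$\|P_{L,N,K}\|_2$ tends to $4c_0:=2^{-1/2}\|\chi\|_{L^2}\|\psi\|_{L^2}$ as
$LN\to\infty$, uniformly in $K$. The part of $P_{L,N,K}$ with
$|\xi_3|\le KN/2$ has norm at most
$C\|\widehat\psi\|_{L^2(\R\setminus[-K/2,K/2])}$. For large $K_0$, the part
with $|\xi_3|>KN/2$ therefore has norm at least $2c_0$. The corresponding
part of $f$ has norm at least $c_0\Lambda$.
\end{proof}

\subsection{Missing dissipation: cases (a)--(c)}

Fix $0<\delta<1$ and $T>0$, let $L\to\infty$, and put $\eps=\delta/L$ and
$t_*=T/\eps$. In this subsection the constants in $O(\cdot)$ may depend on
$\delta$ and $T$, but not on $L$. In each case we construct a smooth
$\tilde U$ on $[0,t_*]$ with the following properties:
\begin{itemize}
\item at each time it has compact support of measure $O(L^2)$;
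\item $\tilde U$ and its derivatives of order at most two are $O(\eps)$;
\item its residuals are $O(\eps L^{-2})$ pointwise;
\item $\|\tilde U(0)\|_{H^s}\le C\delta$, with $C$ independent of
$\delta,T,L$.
\end{itemize}
Only the third property will need verification; the others follow directly
from the formulas. Note that $\eps^2/L\le\eps L^{-2}$.

Take $U_0=\tilde U(0)$. In \eqref{eq:rel2}, the coefficient of $\cR$ is
$O(\eps)$ and the residuals have $L^2$ norm $O(\eps/L)$. Gronwall's lemma
on $[0,T/\eps]$ gives
\begin{equation}\label{eq:close}
 \|U(t_*)-\tilde U(t_*)\|_2=O(1/L).
\end{equation}
Given $n$, we choose first $\delta$ so that $C\delta\le1/(2n)$, then $T$,
and finally $L$.

\begin{proof}[Proof in case (a)]
Let $\tilde q=\tilde\tau=\tilde u_3=0$ and $\tilde u_h=u^{\rm s}+u^{\rm o}$,
where
\[
 u^{\rm s}=\eps g_0(x_3)\phi(X),\qquad
 u^{\rm o}=\eps(-\pa_2,\pa_1)\bigl[\chi(X)\psi(x_3)\sin(x_1-\eps tx_3)\bigr].
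\]
Since $\mu=0$ and $\Div\tilde u=0$, the only residual is
$\pa_t\tilde u+\tilde u\cdot\nabla\tilde u$. On the support of $u^{\rm o}$,
we have $\pa_t+u^{\rm s}\cdot\nabla_h=\pa_t+\eps x_3\pa_1$. This operator
annihilates the phase, so it maps $u^{\rm o}$ to $O(\eps^2/L)$. The other
products are also $O(\eps^2/L)$, because $u^{\rm o}_1$, $\pa_2u^{\rm o}$ and
$\nabla_hu^{\rm s}$ are $O(\eps/L)$.

By \eqref{eq:close},
$\|u_2(t_*)-u_2^{\rm s}-\delta P_{L,1,T}\|_2=O(1/L)$. For $T\ge K_0$ and
large $L$, Lemma~\ref{lem:packet} gives
$\|u_2(t_*)\|_{H^s}\ge c_0\delta(T/2)^s-C\delta$. This exceeds $n$ when $T$
is large.
\end{proof}

\begin{proof}[Proof in case (b)]
Let $\tilde u=(u^{\rm s},0)$, with $u^{\rm s}$ as in case (a), and let
\[
 \tilde\tau=-\tilde q=\delta P_{L,1,\eps t}
       =\eps\chi(X)\psi(x_3)\cos(x_1-\eps tx_3).
\]
Then $\tilde p=0$, $\Div\tilde u=0$ and $\cK=0$. The quantities
$(\pa_t+\tilde u\cdot\nabla)\tilde\tau$, $\tilde u\cdot\nabla\tilde u$ and
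$|\nabla_h\tilde u|^2$ are $O(\eps^2/L)$, and
$\Delta_h\tilde u=O(\eps L^{-2})$. Thus \eqref{eq:close} holds, and
Lemma~\ref{lem:packet} gives $\|\tau(t_*)\|_{H^s}\ge c_0\delta(T/2)^s\ge n$
for large $T$ and $L$.
\end{proof}

\begin{proof}[Proof in case (c)]
We use a simple wave of one-dimensional gas dynamics, with a horizontal
corrector. Let $G(t',X,Z)$ solve
\[
 G_{t'}+\beta GG_Z=0,\qquad G(0,X,Z)=\chi(X)\psi(Z).
\]
Along characteristics, $G_Z=\chi\psi'/(1+\beta t'\chi\psi')$. Thus $G$ is
smooth for $t'<1$ and is supported in $\operatorname{supp}\chi\times[-1,1]$.
It has zero mean in $Z$, and
$\sup_Z|G_Z|\ge\beta^{-1}(1-t')^{-1}$ for $|X|\le1$. Since $s>3/2$, the
embedding $H^s(\R)\subset W^{1,\infty}(\R)$ gives
\begin{equation}\label{eq:steep}
 \|G(T)\|_{L^2_XH^s_Z}\ge c(1-T)^{-1},\qquad0<T<1 .
\end{equation}

Take $T<1$ and $c_s=\sqrt\gamma$. With $t'=\eps t$ and $Z=x_3-c_st$, define
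\[
 \tilde u_3=\eps G,\qquad
 \tilde q=\frac2\alpha\log\Bigl(1+\frac{\alpha\tilde u_3}{2c_s}\Bigr),\qquad
 \tilde\tau=\alpha\tilde q,\qquad
 \tilde u_h=\frac\eps L\int_{-\infty}^Z\nabla_XG\dd Z' .
\]
The zero mean of $G$ makes $\tilde u_h$ compactly supported. Put
$\tilde c=c_s+\alpha\tilde u_3/2$. Direct differentiation gives
\[
 (\pa_t+\tilde u_3\pa_3)\tilde u_3=-\tilde c\,\pa_3\tilde u_3,\qquad
 \mathrm d\tilde q=\tilde c^{-1}\mathrm d\tilde u_3,\qquad
 e^{\tilde\tau}\nabla\tilde p=\tilde c\,\nabla\tilde u_3 .
\]
Hence the terms without horizontal derivatives cancel exactly in the mass,
vertical momentum and temperature equations. In the horizontal momentum
equation,
\[
 \pa_t\tilde u_h+e^{\tilde\tau}\nabla_h\tilde p
 =(\tilde c-c_s)\frac\eps L\nabla_XG+O(\eps^2/L)=O(\eps^2/L).
\]
The remaining transport terms are $O(\eps^2/L)$, and
$\Div_h\tilde u_h=O(\eps L^{-2})$. Since $\nu=\kappa_3=0$, each diffusion
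and heating term contains two horizontal derivatives and is
$O(\eps L^{-2})$. Thus \eqref{eq:close} holds. After rescaling, it gives
\[
 Lu_3(t_*,LX,Z+c_st_*)\longrightarrow\delta G(T,X,Z)\quad\text{in }L^2_{X,Z}.
\]
The $L^2_XH^s_Z$ norm of the left side is at most $\|u_3(t_*)\|_{H^s}$.
Choose $T$ so that $c\delta(1-T)^{-1}>n$. Lower semicontinuity and
\eqref{eq:steep} then show that $\|u_3(t_*)\|_{H^s}\ge n$ for all large $L$.
\end{proof}

\subsection{Sharpness of the Sobolev exponent: case (d)}

\begin{proof}[Proof in case (d)]
We choose the parameters in the following order: a large
$K\ge\max\{K_0,1\}$, then $M\ge K^2$, then a profile $g$, and finally
$N\to\infty$. Put $\delta=K^{-s/2}$ and $t_*=K/M$. The constants $C$ are
independent of all these choices. The symbol $o(\cdot)$ refers to
$N\to\infty$ with $K,M,g$ fixed, uniformly on $[0,t_*]$.

\step{Step 1. The shear profile.}
We need $g\in C_c^\infty(\R)$ and $0<M_1\le M$ such that
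\begin{equation}\label{eq:g}
 g(Z)=MZ\ \text{ on }[-1,1],\qquad|g'|\le CM,\qquad\|g\|_{\dot H^s}\le CM_1 .
\end{equation}
For $s<3/2$, take $g=Mg_0$ and $M_1=M$. For $s=3/2$, take $M_1=\delta$ and
\[
 g=\frac M\ell\sum_{k=1}^\ell g_k,\qquad g_k(Z)=4^kg_0(4^{-k}Z),\qquad
 \ell\ge(M/\delta)^2 .
\]
For $k\le l$, we have
$|\ip{g_k}{g_l}_{\dot H^{3/2}}|\le\|g_k\|_{\dot H^1}\|g_l\|_{\dot H^2}
\le C2^{k-l}$. Hence $\|g\|_{\dot H^{3/2}}\le CM\ell^{-1/2}\le C\delta$, and
\eqref{eq:g} holds.

\step{Step 2. The reference flow.}
Set
\[
 L=\delta N^{3/2-s}/M_1,\qquad\Lambda=\delta N^{-s}=M_1LN^{-3/2}.
\]
Then $L=1$ if $s=3/2$, and $L\to\infty$ otherwise. Let
$\phi^t=e^{\mu tL^{-2}\Delta_X}\phi$, and define
\begin{gather*}
 \tilde u=N^{-1}g(Nx_3)\,(\phi^t(X),0),\qquad\tilde\tau=0,\qquad
 \tilde\rho=1+\varrho,\\
 \varrho=\Lambda P_{L,N,Mt}
   =M_1N^{-1}\chi(X)\psi(Nx_3)\cos\bigl(N(x_1-Mtx_3)\bigr).
\end{gather*}
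Thus $\Div\tilde u=0$ and $\pa_t\tilde u=\cL\tilde u$. We take
$U_0=(\varrho(0),\tilde u(0),0)$. Then $\|U_0\|_\infty=o(1)$ and
$\|U_0-\tilde U(0)\|_2=o(\Lambda)$. By Lemma~\ref{lem:packet} and
\eqref{eq:g},
\[
 \|U_0\|_{H^s}\le C\Lambda N^s
   +CLN^{-3/2}\bigl(N^s\|g\|_{\dot H^s}+\|g\|_{L^2}\bigr)\le C\delta+o(1).
\]
On $[0,t_*]$, we have $|\nabla\tilde u|\le CM+o(1)$ and
$|\nabla\varrho|\le CKM_1$. The functions $\pa_t\tilde U$, $\cL\tilde u$ and
$\Gamma\tilde U$ are $o(1)$ in $L^\infty$. For large $N$, therefore,
\begin{equation}\label{eq:AB}
 \|A\|_\infty+\|B\|_\infty^2\le CKM .
\end{equation}

\step{Step 3. The residuals.}
The support of $\varrho$ has measure at most $CL^2/N$. On this set,
$\tilde u_h=Mx_3\phi^t(X)$, $|x_3|\le1/N$ and $|\phi^t-(1,0)|\le Ct$. We have
\[
 \tilde\rho f_q=(\pa_t+Mx_3\pa_1)\varrho
       +Mx_3\bigl(\phi^t-(1,0)\bigr)\cdot\nabla_h\varrho .
\]
The operator in the first term annihilates the phase, so that term is
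bounded by $CMM_1N^{-2}$. The second term is bounded by
$CMtM_1/N\le CKM_1/N$. Hence $\|f_q\|_2\le CK\Lambda$ for large $N$. The
other residuals are
\[
 f_\tau=-\mu\tilde\rho^{-1}|\nabla_h\tilde u|^2,\qquad
 \tilde\rho f_u=\nabla\varrho+\varrho\,\pa_t\tilde u
         +\tilde\rho\,\tilde u_h\cdot\nabla_h\tilde u .
\]
Apart from $\nabla\varrho$, each term on the right is a product of two
factors of size $N^{-1}$ and has $L^2$ norm $o(\Lambda)$.

The term $\nabla\varrho$ is absorbed by the horizontal viscosity. Let
\[
 \Psi=M_1N^{-2}\chi(X)\psi(Nx_3)\sin\bigl(N(x_1-Mtx_3)\bigr),
\]
and define $\Psi_1$ by the same formula with $\chi$ replaced by
$L^{-1}\pa_1\chi$. Then $\varrho=\pa_1\Psi-\Psi_1$ and
$\|\nabla\Psi\|_2+\|\nabla\Psi_1\|_2\le CK\Lambda$. An integration by parts
in $x_1$ gives
\[
 |\ip{\tilde\rho f_u}z|\le CK\Lambda\bigl(\|\pa_1z\|_2+\|z\|_2\bigr).
\]

\step{Step 4. Comparison and growth.}
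Since $\mu>0$, we have $\|\pa_1z\|_2\le C\|\Gamma W\|_2$. Estimates
\eqref{eq:rel2} and \eqref{eq:AB}, Step~3 and Young's inequality give
$\cR'\le CKM\cR+CK^2\Lambda^2$. At time $t_*=K/M$,
\[
 \cR(t_*)\le e^{CK^2}\bigl(o(\Lambda^2)+CK^3M^{-1}\Lambda^2\bigr).
\]
Also, $\|\tilde q-\varrho\|_2=o(\Lambda)$. We can therefore choose $M$,
depending only on $K$, so that
$\|q(t_*)-\Lambda P_{L,N,K}\|_2\le c_0\Lambda$ for all large $N$.
Lemma~\ref{lem:packet} yields
\[
 \|q(t_*)\|_{H^s}\ge c_0\Lambda(KN/2)^s=2^{-s}c_0K^{s/2}.
\]
On the other hand, $\|U_0\|_{X^s}\le CK^{-s/2}$ for large $N$, and
$t_*\le1/K$. Taking $K$ large in terms of $n$ completes the proof of
Theorem~\ref{thm:inflation}.
\end{proof}

\end{document}
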